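# Logarithmic critical slowing down at singularities of any order: from replica diagrams to the relaxation law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider glassy critical points with parameter exponent $\lambda=1$, described by a replicated Gibbs free energy. Leuzzi and Rizzo expressed the amplitude of the logarithmic decay at an $A_3$ singularity through static cumulants. Under the same correspondence between statics and dynamics, we determine the complete asymptotic expansion of the decay at every $A_k$ singularity, $k\ge3$. The dynamical value of an arbitrary replica diagram is shown to be a shortest-path probability, which allows us to prove the expansion without an ansatz on its form. The amplitude is a sum of overlap cumulants weighted by derivatives of chromatic polynomials. We also obtain a closed formula for the relaxation curve, exact up to a relative error $O(1/\ln t)$ on the time, in terms of static two-point correlations of a weakly pinned system.

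## I. Introduction

This work concerns the critical points of glassy systems at which the correlation function $C(t)$ relaxes as an inverse power of $\ln t$. At an ordinary dynamical transition $C(t)$ approaches its limit as $t^{-a}$, where

$$\lambda=\frac{\Gamma_E^2(1-a)}{\Gamma_E(1-2a)}\tag{1}$$

and $\Gamma_E$ is Euler's function [2]. The exponent $a$ vanishes when $\lambda$ reaches one. This happens at the higher singularities of Mode-Coupling Theory (MCT): the cusp $A_3$, the swallowtail $A_4$, and in general the points $A_k$ where $k$ solutions of the equation for the plateau merge.

Within MCT, Götze and Sjögren [3] found the leading law $(\ln t)^{-2/(k-2)}$ for one-component models. Götze and Sperl [4] developed the full series at $A_3$ and $A_4$, including models with many components. Corrections at the $A_3$ point of kinetically constrained models were recently computed in Ref. [5]. These are formal expansions built on a slowly varying ansatz, and each starts from a given dynamical equation.

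For most models there is no closed equation for $C(t)$, and one would like to rely on statics. The parameter $\lambda$ is a ratio of two cubic couplings of the replicated Gibbs free energy [6,7]. Leuzzi and Rizzo [1] extended this approach to quartic order. They obtained the first two terms of the decay at $A_3$ and expressed their coefficient $\mu$ through overlap cumulants. To our knowledge the static method has not been taken further.

There are two obstacles to doing so. The dynamical rules of Ref. [1] only generate series-parallel diagrams, whereas the tetrahedron already enters the first correction at $A_4$. Moreover, the cumulants are found there by listing all diagrams, of which there are 23 at fourth order.

In this paper we remove both obstacles and solve the problem for every $k$ and to all orders. We start from the time-ordered form of equilibrium diagrams given by Crisanti [8] and recognize in it a first-passage probability. A related appearance of the constant $\zeta(2)$ is known for distances on random series-parallel graphs [9]. On the static side we use the classical linked-cluster expansion [10], together with the Gaussian pinning familiar from estimation theory [11] and stochastic localization [12].

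Section II states the assumptions and the results. Section III derives the dynamical equation and its formal solution, and Sec. IV proves that the correlation follows this solution. Section V expands the free energy and Sec. VI inverts the Legendre transform. Section VII treats Ising and Potts models, and Sec. VIII concludes. The Appendix proves an inequality needed for the Ising model.

## II. Outline of the Results

Let $Q_{ab}$ be the overlap of $n$ replicas, with $n\to0$ or $n\to1$ as in Ref. [1]. Let $q$ be its equilibrium value, and set $\delta Q_{ab}=Q_{ab}-q$ for $a\ne b$ and $\delta Q_{aa}=0$.

A *diagram* $\Gamma$ is a multigraph with $m$ lines and $v$ vertices, without loops or isolated vertices. We obtain $\Gamma[\delta Q]$ by placing $\delta Q$ on every line and summing without restriction over a replica index at every vertex. The most general replica-symmetric Gibbs free energy is

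$$\mathcal G(\delta Q)=-\sum_\Gamma\frac{y_\Gamma}{m!}\,\Gamma[\delta Q].\tag{2}$$

We write $\mathsf B_m$ for two vertices joined by $m$ lines, $\mathsf P_m$ for the polygon with $m$ sides, and $\mathsf T_{ijl}$ for the triangle with sides of multiplicities $i,j,l$. The couplings of $\mathsf B_2,\mathsf P_3,\mathsf B_3,\mathsf P_4,\mathsf B_4,\mathsf T_{211}$ are, in the notation of Ref. [1], $-r/2,\,w_1,\,w_2,\,y_1,\,y_2,\,y_4$.

Only 2-connected diagrams will matter, meaning connected ones without a cut vertex. We attach two integers to each of them.

- Crapo's invariant $\beta_\Gamma$ [13] is defined through the chromatic polynomial by $\mathrm{chr}_\Gamma'(1)=(-1)^v\beta_\Gamma$. It equals 1 for series-parallel diagrams and 2 for the tetrahedron.
- To define $\eta_\Gamma$, keep three lines and either delete or contract each of the others. Then $\eta_\Gamma$ counts the choices that leave a triangle, ignoring isolated vertices, with a sign $-1$ for each contraction.

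These integers define two series:

$$\begin{aligned}X(g)&=-2\sum_\Gamma\frac{(-1)^v\beta_\Gamma\,y_\Gamma}{(m-1)!}\,g^{m-1}=rg+(w_1-w_2)g^2-\tfrac13(y_1+y_2-y_4)g^3+\dots\\ W(g)&=6\sum_\Gamma\frac{\eta_\Gamma\,y_\Gamma}{m!}\,g^{m-3}=w_1+\left(\tfrac12y_4-y_1\right)g+\dots\end{aligned}\tag{3}$$

The equation $X(g)=0$ locates a plateau at height $q+g$. An $A_k$ singularity is therefore a point where

$$X(g)=w_1\left(\mu_kg^k+\mu_{k+1}g^{k+1}+\dots\right),\qquad \mu_k\ne0,\quad w_1>0.\tag{4}$$

The parameter $\mu$ of Ref. [1] is $\mu_3$.

Our physical input is the correspondence of Parisi and Rizzo [7], on which Ref. [1] also rests. At large times $G(t)=C(t)-C(\infty)$ obeys the equation of state $\partial\mathcal G/\partial\,\delta Q=0$, with the replica matrix replaced by the equilibrium superfield, up to terms due to the finite speed of the microscopic dynamics. We do not derive this correspondence.

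Let $\mathcal E_M(t)$ be the left side of that equation, restricted to diagrams with at most $M+1$ lines. We assume the following for some $M\ge k$ and some $0<\alpha<1/2$.

1. $G(t)=\int e^{-\gamma t}d\varrho(\gamma)$, with $\varrho$ a finite positive measure on $\gamma>0$. This holds for any Markov dynamics with detailed balance.
2. The equation of state holds in the sense that
$$\mathcal E_M(t)=O\!\left(G^{M+1}\right)+O\!\left(t^{-2\alpha}\right).\tag{5}$$
The first error accounts for the omitted diagrams. The second accounts for microscopic terms such as $\dot G=O(1/t)$.
3. $t^\alpha G(t)$ is unbounded. This says that the microscopic terms do not dominate $G^2$ at all large times.

We will prove that $\mu_k$ must then be positive and that

$$-\frac{dG}{d\ln t}=\Psi(G)\left[1+O(G^\rho)\right]\qquad\text{for every }\rho<M+1-k.\tag{6}$$

Here $\Psi(g)=g^{k/2}\sum_j\psi_jg^{j/2}$ is truncated at $j=2(M-k)+1$, and an explicit recursion gives the $\psi_j$ from the static couplings. If Eq. (5) holds for every $M$, statics thus fixes the entire asymptotic expansion of $G$, apart from one time scale $t_1$.

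For $M\ge2k-2$, and with $g_0>0$ a small fixed number, Eq. (6) integrates to

$$\ln\frac t{t_1}=\frac{\pi}{\sqrt6}\int_{G}^{g_0}\sqrt{\frac{W(g)}{X(g)}}\,dg-\frac{\zeta(3)}{\pi^2}\ln\frac{X(G)^3}{W(G)}+O\!\left(\frac1{\ln t}\right).\tag{7}$$

The leading behavior, for which $M=k$ suffices, is

$$G(t)\simeq\left[\frac{2\pi^2}{3(k-2)^2\,\mu_k\ln^2t}\right]^{1/(k-2)}.\tag{8}$$

We next express these results through observables. For $N$ bounded spins define

$$K_\Gamma=\frac1N\sum_{\{i_e\}}\overline{\prod_{\text{vertices }j}\Big\langle\prod_{e\ni j}s_{i_e}\Big\rangle_c}\,,\tag{9}$$

with a site index $i_e$ on each line and a connected correlation at each vertex. The overline averages over the disorder. For $n\to1$ the brackets refer to a metastable state, and the overline also averages over the states. In particular $K_{\mathsf B_2}=\chi_{SG}=1/r$ and $K_{\mathsf P_3}=\omega_1$.

Let $|\Gamma|$ be the number of automorphisms of $\Gamma$, permutations of parallel lines included. Approach the singularity along a path on which the couplings are smooth and $r$ vanishes linearly. Then

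$$\mu_k=-\lim_{r\to0}\frac{2(k+1)\,r^{k-2}}{\omega_1}\sum_{\Gamma:\ m=k+1}\frac{(-1)^v\beta_\Gamma}{|\Gamma|}\,K_\Gamma .\tag{10}$$

The case $k=3$ is the main formula of Ref. [1].

Equation (10) involves cancellations between divergent cumulants, and these can be avoided. Draw an equilibrium configuration $s^*$ and independent standard Gaussians $z_i$. For $x>0$, multiply the Boltzmann weight by

$$\exp\sum_i\left[(xs_i^*+\sqrt x\,z_i)s_i-\tfrac x2s_i^2\right].\tag{11}$$

Let $\mathsf C_{ij}=\langle s_is_j\rangle_c$ in this pinned system. With the overline now including $s^*$ and $z$, define

$$q(x)=\frac1N\sum_i\overline{\langle s_i\rangle^2},\qquad\chi(x)=\frac1N\overline{\mathrm{Tr}\,\mathsf C^2},\qquad\omega(x)=\frac1N\overline{\mathrm{Tr}\,\mathsf C^3}.\tag{12}$$

We will show that $X=x$ and $W=\omega/\chi^3$ at $g=q(x)-q$. Suppose, as usual in Landau theory, that the functions of $g$ so defined remain smooth as the critical point is reached. Equation (7) then becomes

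$$C=q(x),\qquad\ln\frac t{t_1}=\frac\pi{\sqrt6}\int_x^{x_0}\sqrt{\frac{\omega(x')}{x'\chi(x')}}\,dx'-\frac{\zeta(3)}{\pi^2}\ln\frac{x^3\chi(x)^3}{\omega(x)}+O\!\left(\frac1{\ln t}\right).\tag{13}$$

This formula applies at the critical point itself and does not require knowing $k$. Equations (6), (7), (10) and (13) are our main results.

## III. Derivation of the Equations of Critical Dynamics

Differentiating $\Gamma[\delta Q]$ with respect to $\delta Q_{ab}=\delta Q_{ba}$ removes a line $e$ and fixes the indices at its ends, in either order. This leaves a diagram $H=\Gamma-e$ with two *roots*. In dynamics the roots sit at times $t$ and $0$, with their Grassmann coordinates set to zero, and the other vertices are integrated over. We call the result $D_H(t)$.

First let each line carry a function $C_e(t)$ that decreases from 1 to 0. Give the lines independent random lengths with $\mathrm{Prob}(\ell_e>t)=C_e(t)$, and let $d\in[0,\infty]$ be the length of the shortest path between the roots. If every vertex is connected to a root, we claim that

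$$D_H(t)=\mathrm{Prob}(d>t).\tag{14}$$

### A. Theories with $n=0$

For $t_i>t_j$ the equilibrium superfield is [14]

$$Q(i,j)=\left[1+(\bar\theta_i-\bar\theta_j)\theta_j\,\partial_{t_i}\right]C(t_i-t_j).$$

Fix an ordering of the times and assign each line to its earlier end. Let $\Phi_j$ be the product of the $C_e(t_i-t_j)$ over the lines assigned to $j$.

The variable $\theta_j$ occurs only in these lines. If $j$ is the earliest internal vertex, the same is true of $\bar\theta_j$. Integrating over both turns these lines into $\partial\Phi_j/\partial t_j$, which contains no Grassmann variable. We can therefore repeat the step with the next vertex. The result is the time-ordered form [8]

$$D_H(t)=\int\Phi_0\prod_{j\text{ internal}}\frac{\partial\Phi_j}{\partial t_j}\,dt_j,\tag{15}$$

where $\Phi_0$ belongs to the root at time 0. Only times $t_j<t$ contribute, since otherwise the latest vertex has $\Phi_j=1$.

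Now launch a signal from the root at time $t$. Let it run backward in time, taking $\ell_e$ to cross the line $e$. Launch a second signal from the other root at time 0, and call $t_j$ the time at which $j$ is first reached.

Given the times of the later vertices, $\Phi_j$ is the probability that no line assigned to $j$ has delivered a signal by $t_j$. Hence $\partial\Phi_j/\partial t_j$ is the density of arrival at $j$. Likewise, $\Phi_0$ is the probability that the second root is not reached between $t$ and 0. These conditions involve disjoint sets of independent lengths. The integrand of Eq. (15) is therefore the joint density of the $t_j$ on the event $d>t$, which proves Eq. (14).

### B. Theories with $n=1$

Here the times are positive, and an index may instead label the initial condition [7]. Such a vertex sits at time 0 and has no Grassmann coordinates. It contributes $\Phi_j$ at $t_j=0$, which is the probability that the first signal has not reached it. Lines between such vertices contribute $C_e(0)=1$. Summing over the set of unreached vertices gives Eq. (14) again.

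### C. Expansion around the running value of the correlation

Both sides of Eq. (14) are linear in each $C_e$. The superfield $\delta Q$ corresponds to $G(t)$ minus its fast-motion limit, a function that drops at once from $G(0)$ to zero [7]. The latter describes a line of zero length. Hence

$$D_H[\nu](t)=\int\prod_ed\nu(\ell_e)\,\mathbf 1\{d>t\},\qquad d\nu=-\dot G(\ell)\,d\ell-G(0)\,\delta_0,\tag{16}$$

and the left side of the equation of state is

$$\mathcal E[\nu](t)=-2\sum_\Gamma\frac{y_\Gamma}{m!}\sum_{e\in\Gamma}D_{\Gamma-e}[\nu](t).\tag{17}$$

Lines in parallel and in series reproduce the product and convolution rules of Ref. [1].

The signed measure $\nu$ has total mass zero. Thus $D_H$ vanishes if some line lies on no self-avoiding path between the roots, because $d$ does not depend on that length. This includes diagrams with a piece detached from both roots, whatever factor $n$ that piece carries. Only 2-connected $\Gamma$ survive, as noted in Ref. [1].

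Write $\hat\delta_\ell=\delta_\ell-\delta_0$. A line carrying $g\hat\delta_\infty$ is either deleted, with weight $g$, or contracted, with weight $-g$. For any $\nu'$ of zero mass we therefore have

$$\mathcal E[g\hat\delta_\infty+\nu']=\mathcal E_g[\nu'].\tag{18}$$

Here $\mathcal E_g$ has the form (17) with *running couplings* $y_\Gamma(g)$. They are obtained by keeping, deleting or contracting each line in Eq. (2), and dropping isolated vertices and diagrams with loops. In replica language, this is the shift $\delta Q_{ab}\to g(1-\delta_{ab})+\delta Q_{ab}$ with each free replica sum set to $n=1$.

By its definition, $W(g)$ is the running coupling of the triangle. Equivalently, $-W(g)$ is the coefficient of $\epsilon^2$ in $\mathcal E[g\hat\delta_\infty+\epsilon\hat\delta_1](t)$ for $1\le t<2$, so only 2-connected diagrams contribute to it.

The constant term of $\mathcal E_g$ is $X(g)$. To see this, expand a factor $1-\delta_{ab}$ on every line of $\Gamma-e$:

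$$\mathrm{chr}_\Gamma(n)=n(n-1){\sum_A}'(-1)^{|A|}\,n^{c(A)-2}.$$

The sum runs over the sets $A$ of lines that do not join the roots, and $c(A)$ is the number of components. At $n=1$ this sum is $D_{\Gamma-e}[\hat\delta_\infty]$, which thus equals $\mathrm{chr}'_\Gamma(1)$ for every $e$. Substitution in Eq. (17) gives Eq. (3).

Now put $\tau=\ln t$ and $u=-dG/d\tau$. All lengths larger than $t$ are equivalent to $\infty$ in Eq. (16). We may therefore use Eq. (18) with $g=G(t)$ and $\nu'=\int_0^t(-\dot G)\,\hat\delta_\ell\,d\ell$. In the variables $\sigma_e=\ln(t/\ell_e)$, a rooted diagram then gives

$$J_H[u]=\int_{\sigma_e>0}\Delta_H(\sigma)\prod_eu(\tau-\sigma_e)\,d\sigma_e,\qquad\Delta_H=\sum_A(-1)^{|A|}\,\mathbf 1\{d_A>t\}.\tag{19}$$

Here $A$ runs over all sets of lines of $H$, and $d_A$ is the distance when the lines in $A$ are contracted. The kernel $\Delta_H$ does not depend on $t$, and it vanishes if a line joins the roots directly.

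Among diagrams with one or two lines, only the two-step path is left. It gives

$$J_2[u]=\iint_{\mathcal R}u(\tau-\sigma)\,u(\tau-\sigma')\,d\sigma\,d\sigma',\qquad\mathcal R=\{\sigma,\sigma'>0:\ e^{-\sigma}+e^{-\sigma'}>1\}.$$

We arrive at the exact identity

$$\mathcal E_M=X(G)-W(G)\,J_2[u]+\sum_{H:\ 3\le m_H\le M}c_H(G)\,J_H[u].\tag{20}$$

The $c_H$ are polynomials built from the running couplings, $m_H$ is the number of lines of $H$, and $X,W$ are those of the truncated theory.

The kernels decay exponentially:

$$\int|\Delta_H(\sigma)|\,e^{\kappa\max_e\sigma_e}\prod_ed\sigma_e<\infty\qquad\text{for all }\kappa<1.\tag{21}$$

To prove this, set $t=1$ and note that $|\Delta_H|\le2^{m_H}$. Let $e$ be the shortest line and suppose $\sigma_e>\ln2$. Contracting $e$ lowers any distance by at most $e^{-\sigma_e}$. Pairing $A$ with $A\cup\{e\}$, we see that $\Delta_H=0$ unless some of the other lengths add up to a value in $(1-e^{-\sigma_e},1]$.

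The longest of these exceeds $1/(2m_H)$. Given the others, its $\sigma$ is thus confined to an interval of width $2m_He^{-\sigma_e}$. The remaining variables lie in $[0,\sigma_e]$. At given $\sigma_e$ the support of $\Delta_H$ therefore has measure $O(\sigma_e^{m_H-2}e^{-\sigma_e})$, which proves Eq. (21).

### D. The formal solution

Assume $\mu_k>0$. If $u=\Psi(G)$, Taylor's formula gives

$$u(\tau-\sigma)\sim\sum_j\frac{\sigma^j}{j!}\,\Psi_j(G(\tau)),\qquad\Psi_j=(\Psi\,\partial_g)^j\,\Psi.\tag{22}$$

Each step in $j$ raises the order in $g$ by $k/2-1\ge1/2$. All moments of the $\Delta_H$ are finite by Eq. (21), so the right side of Eq. (20) becomes a series in $g^{1/2}$.

We require this series to vanish. The order $g^k$ gives $\psi_0=\sqrt{\mu_k/\zeta(2)}$. The order $g^{k+j/2}$ equals $-2\zeta(2)w_1\psi_0\psi_j$ plus a polynomial in $\psi_0,\dots,\psi_{j-1}$. This is the recursion that defines $\Psi$.

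To write the first terms, describe $\mathcal R$ as $0<\sigma'<b(\sigma)$, with $b(\sigma)=-\ln(1-e^{-\sigma})$. Expanding $b$ in exponentials gives $\iint_{\mathcal R}\sigma^j=j!\,\zeta(j+2)$. It also gives $\iint_{\mathcal R}\sigma\sigma'=\frac12\sum_{i,j\ge1}[ij(i+j)^2]^{-1}=\zeta(4)/4$. Hence

$$J_2=\Psi^2\left\{\zeta(2)+2\zeta(3)\Psi'+\zeta(4)\left[2(\Psi\Psi')'+\tfrac14\Psi'^2\right]+\dots\right\}.\tag{23}$$

Two diagrams with three lines contribute to Eq. (20).

- A double line in series with a single one has $c_H=-y_4(g)/6$. For $u=1$ each line carries the function $\sigma$, so the double line carries $\sigma^2$, of slope $2\sigma$. Thus $J_H[1]=2\zeta(3)$.
- The three-step path has $c_H=-y_1(g)/3$. At $t=1$ each line carries $-\ln\ell$, whose Laplace transform times $p$ is $\ln p+\gamma_E$, with $\gamma_E$ Euler's constant. Three lines in series give $(\ln p+\gamma_E)^3$. Inverting the transform, $J_H[1]=\partial_\xi^3[e^{\gamma_E\xi}/\Gamma_E(1-\xi)]_{\xi=0}=-2\zeta(3)$.

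Successive shifts in Eq. (18) add up, so Eq. (3) applied to the running couplings gives $W'(g)=\frac12y_4(g)-y_1(g)$. The $\zeta(3)$ terms then combine into a total derivative:

$$X=\zeta(2)\,W\Psi^2+\tfrac23\zeta(3)\,(W\Psi^3)'+O(g^{2k-2}).\tag{24}$$

With $\Psi_*=\sqrt{X/(\zeta(2)W)}$, this yields

$$\frac1\Psi=\frac1{\Psi_*}+\frac{\zeta(3)}{3\zeta(2)}\,\frac{d}{dg}\ln(W\Psi_*^3)+O(g^{k/2-2}).$$

Given Eq. (6), integration of $d\tau=-dG/u$ produces Eq. (8). For $M\ge2k-2$ we can take $\rho=k-2$, and we obtain Eq. (7) with an error $O(G^{k/2-1})=O(1/\ln t)$.

We record the first two cases. Let $L=\ln(t/t_1)$, $z_3=\zeta(3)/\zeta(2)$ and $\varpi=W'(0)/w_1$, and absorb constants into $t_1$. For $k=3$, Eq. (23) gives

$$L=Y+3z_3\ln Y+\frac{c_3}{2Y}+O(Y^{-2}),\qquad G=\frac{2\pi^2}{3\mu_3Y^2},\qquad c_3=33z_3^2-\frac{7\pi^2}4+\frac{2\pi^2}{3\mu_3}\Big(\frac{\mu_4}{\mu_3}-\varpi\Big).\tag{25}$$

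The first two terms of $L$ are the result of Ref. [1], and the third involves the quintic couplings. For $k=4$, Eq. (7) gives

$$G=\frac{\pi}{\sqrt{6\mu_4}\,L}\left\{1+\left[2z_3+\frac{\pi}{2\sqrt{6\mu_4}}\Big(\varpi-\frac{\mu_5}{\mu_4}\Big)\right]\frac{\ln L}{L}+\dots\right\}.\tag{26}$$

Both formulas agree with the MCT coefficients in Eqs. (27) and (35) of Ref. [4], whose parameter $\kappa$ is $\varpi/3$.

## IV. Proof of the Asymptotic Law

We now derive Eq. (6) from assumptions 1–3. We regard $G$ and $u$ as functions of $\tau$, and $c$ denotes positive constants.

### A. Size of the slope

By assumption 1, $-\dot G$ is positive and decreasing. Hence $u\le2[G(t/2)-G(t)]$ is bounded and tends to zero. Also $J_2[u]\ge u^2/2$, since $J_2$ is the integral of $\dot G(\ell)\dot G(\ell')$ over a triangle of area $t^2/2$ with $\ell,\ell'\le t$.

Let $U_\kappa(\tau)=\sup_{\sigma\ge0}e^{-\kappa\sigma}u(\tau-\sigma)$, which tends to zero for every $\kappa>0$. Choose $\kappa$ so that $2\alpha+M\kappa<1$. For $m_H\ge3$, Eq. (21) gives $|J_H|\le c\,U_\alpha^2U_\kappa^{m_H-2}=o(U_\alpha^2)$. Equations (4), (5) and (20) then imply, at large $\tau$,

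$$u\le c\,(G^{k/2}+e^{-\alpha\tau})+\tfrac12U_\alpha .$$

Multiplying by $e^{\alpha\tau}$ and taking the supremum over earlier times,

$$e^{\alpha\tau}U_\alpha(\tau)\le c+c\sup_{\tau'\le\tau}e^{\alpha\tau'}G(\tau')^{k/2}.\tag{27}$$

Call $\tau$ a record time if $e^{\alpha\tau}G$ attains its running maximum there. By assumption 3 there are arbitrarily large record times, and the maximum diverges. Since $G^{k/2-1}\to0$, Eq. (27) gives $u=o(G)$ at record times.

The function $e^{\alpha\tau}G$ thus has a positive derivative at every large record time. All later times are then record times, so $u=o(G)$ as $\tau\to\infty$. It follows that $e^{\kappa\tau}G^p$ eventually increases to infinity for all $\kappa,p>0$. Using Eq. (27) once more, we obtain

$$u=O(G^{k/2}),\qquad G(\tau-\sigma)^p\le c_{p,\kappa}\,e^{\kappa\sigma}G(\tau)^p\quad(\sigma\ge0).\tag{28}$$

By Eqs. (21) and (28), any bound by a power of $G$ can be carried through the integrals $J_H$. The region where some $\tau-\sigma_e$ lies below a fixed $\tau_0$ contributes $O(e^{-\tau/2})$, which is smaller than every power of $G$.

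In particular $J_H[u]=O(G^{3k/2})$ for $m_H\ge3$, and Eq. (20) gives $J_2[u]=\mu_kG^k(1+o(1))$. Since $J_2>0$, this proves $\mu_k>0$.

For a lower bound on $u$, note that $\min(\sigma,\sigma')<\ln2$ on $\mathcal R$, and that $u\le2u(\tau)$ on $[\tau,\tau+\ln2]$. Therefore $J_2[u](\tau+\ln2)\le c\,u(\tau)\,G(\tau)^{k/2}$, which gives $u\ge c\,G^{k/2}$.

Finally, differentiating $u=\int\gamma t\,e^{-\gamma t}d\varrho$ shows that $|u^{(j)}(\tau)|\le c_j\,u(\tau-\ln2)$. Hence, for $\tau\ge\tau_0$, the ratio $f=u/\Psi(G)$ has bounded derivatives of all orders and satisfies $0<f_-\le f\le f_+$. We extend $f$ to the whole line with these properties.

### B. The equation for the error

Put $\phi=f-1$, $\bar u=\Psi(G)$ and $E=J_2[f]-\zeta(2)$. Suppose that $\phi=O(G^\rho)$ for some $\rho\ge0$. We have just shown this for $\rho=0$.

We have $\partial_\sigma\Psi_j(G(\tau-\sigma))=(1+\phi)\Psi_{j+1}$, with the right side evaluated at $\tau-\sigma$. Integrate this relation repeatedly. The result is that $\bar u(\tau-\sigma)$ equals a sufficiently long partial sum of the series (22), up to $O(e^{\kappa\sigma}G^{k/2+\rho+1/2})$ with $\kappa$ arbitrarily small. Each $J_H[\bar u]$ therefore agrees with its formal series up to $O(G^{k+\rho+1/2})$.

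For $m_H\ge3$ we have $J_H[u]-J_H[\bar u]=O(G^{3k/2+\rho})$. Since $\bar u(\tau-\sigma)=\bar u(\tau)+O(e^{\kappa\sigma}G^{(k+1)/2})$, we also have

$$J_2[u]-J_2[\bar u]=\bar u^2E+O(G^{k+\rho+1/2}).$$

By the construction of $\Psi$, the formal series add up to $O(G^{M+1})$ in Eq. (20). Using Eq. (5) and dividing by $W\bar u^2$, we find

$$E=O(G^{\bar\rho}),\qquad\bar\rho=\min\left(\rho+\tfrac12,\ M+1-k\right).\tag{29}$$

All derivatives of $E$ are bounded. The Landau–Kolmogorov inequality on $[\tau,\tau+1]$ then gives $|E'|\le c_j\sup|E|^{1-1/j}$ for every $j$. Thus both $E$ and $E'$ are $O(G^{\rho'})$ for any $0<\rho'<\bar\rho$.

### C. A maximum principle

The symmetry of $\mathcal R$ gives

$$E=\int_0^\infty\phi(\tau-\sigma)\,k_1\,d\sigma,\qquad k_1=\int_0^{b(\sigma)}[1+f(\tau-\sigma')]\,d\sigma'.$$

To compute $E'$, differentiate one factor of $J_2[f]$, integrate over its argument, and use $b(b(\sigma))=\sigma$. This gives

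$$\tfrac12E'=\int_0^\infty[\phi(\tau)-\phi(\tau-\sigma)]\,k_2\,d\sigma,\qquad k_2=\frac{f(\tau-b(\sigma))}{e^\sigma-1}.$$

Now $b\le k_1\le(1+f_+)\,b$ and $b(\sigma)\le1/(e^\sigma-1)$. With $\vartheta=f_-/(1+f_+)$ it follows that $0\le k_2-\vartheta k_1\le f_+/(e^\sigma-1)$. Combining the two identities,

$$\tfrac12E'+\vartheta E=\int_0^\infty[\phi(\tau)-\phi(\tau-\sigma)]\,(k_2-\vartheta k_1)\,d\sigma+\vartheta\,\phi(\tau)\int_0^\infty k_1\,d\sigma.\tag{30}$$

Suppose that $\phi/G^{\rho'}$ is unbounded above. It then attains its running maximum at arbitrarily large times, with values $R\to\infty$. At such a time,

$$\phi(\tau)-\phi(\tau-\sigma)\ge-R\,[G(\tau-\sigma)^{\rho'}-G(\tau)^{\rho'}]\ge-c\,R\,\sigma e^{\sigma/2}\,G^{\rho'+1/2},$$

where we used Eq. (28). The right side of Eq. (30) is then at least $R\,G^{\rho'}[\vartheta\zeta(2)-o(1)]$, while the left side is $O(G^{\rho'})$. This is a contradiction. The same argument applies to $-\phi$, so $\phi=O(G^{\rho'})$.

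Starting from $\rho=0$, finitely many repetitions of steps B and C reach any $\rho<M+1-k$. This proves Eq. (6).

## V. Expansion of the Replicated Free Energy at All Orders

In this section and the next we work away from the critical point, and we compare Taylor coefficients. The free energy is

$$F(\Lambda)=-\frac1N\ln\overline{\Big\langle\exp\sum_{a<b}\Lambda_{ab}\,(s^a\!\cdot s^b-Nq)\Big\rangle},\qquad\Lambda_{aa}=0.$$

At fixed disorder the replicas are independent, so

$$\Big\langle e^{\sum_{a<b}\Lambda_{ab}s^a\cdot s^b}\Big\rangle=e^{\sum_{a<b}\Lambda_{ab}\partial_{h^a}\cdot\partial_{h^b}}\,\exp\sum_a\ln\langle e^{h^a\cdot s}\rangle\Big|_{h=0}.$$

The right side is a Feynman expansion with propagator $\Lambda_{ab}\delta_{ij}$, whose vertices are the connected spin correlations. Its logarithm is the sum of the connected diagrams, with unrestricted replica sums [10]. In the logarithm of the disorder average, cumulants beyond the first contain products of such diagrams, which are disconnected. Hence

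$$-F(\Lambda)=\sum_{\Gamma\text{ connected},\ m\ge2}\frac{K_\Gamma}{|\Gamma|}\,\Gamma[\Lambda]+\text{disconnected diagrams}.\tag{31}$$

This reproduces the coefficients of the connected diagrams computed in Ref. [1], where the existence of rules of this kind was announced.

We next identify the running values of the $K_\Gamma$. Substitute $\Lambda_{ab}\to x(1-\delta_{ab})+\Lambda_{ab}$ and use

$$e^{x\sum_{a<b}s^a\cdot s^b}=\mathbb E_z\prod_ae^{\sqrt x\,z\cdot s^a-x|s^a|^2/2}.$$

Let $Z=\langle e^{\sqrt xz\cdot s-x|s|^2/2}\rangle$, and let $K_\Gamma^z$ be the quantity (9) in the correspondingly tilted measure. At fixed disorder, the coefficient of a connected $\Gamma[\Lambda]/|\Gamma|$ after the shift is $\mathbb E_z[Z^nK^z_\Gamma]/\mathbb E_z[Z^n]$.

The same coefficient can be obtained by deleting and contracting lines, with a factor $n$ for each isolated vertex. At each order in $x$ both expressions are polynomials in $n$. They agree at all large integers, where the diagrams are linearly independent, and so they agree at $n=1$.

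At $n=1$ we have $\mathbb E_zZ=1$, and the weight $Z$ turns the law of $\sqrt xz$ into that of $xs^*+\sqrt xz$. The running $K_\Gamma$ are therefore the observables (9) of the pinned system (11). For the single line, the double line and the triangle they are $q(x)$, $\chi(x)$ and $\omega(x)$.

The computation that gave Eq. (3), applied to $F$, now yields $q(x)-q=\sum_{j\ge1}q_jx^j$, with

$$q_j=2(j+1)\sum_{\Gamma:\ m=j+1}\frac{(-1)^v\beta_\Gamma}{|\Gamma|}K_\Gamma,\qquad\omega(x)=\omega_1+3(K_{\mathsf T_{211}}-K_{\mathsf P_4})\,x+\dots\tag{32}$$

Let $\mathsf S$ be the square with one double side and $\mathsf S'$ the square with one diagonal. Then $q_1=1/r$ and

$$\begin{aligned}q_2&=\tfrac12K_{\mathsf B_3}-K_{\mathsf P_3},\\ q_3&=\tfrac16K_{\mathsf B_4}-2K_{\mathsf T_{211}}+K_{\mathsf P_4},\\ q_4&=\tfrac1{24}K_{\mathsf B_5}-\tfrac56K_{\mathsf T_{311}}-\tfrac54K_{\mathsf T_{221}}+\tfrac52(K_{\mathsf S}+K_{\mathsf S'})-K_{\mathsf P_5}.\end{aligned}\tag{33}$$

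Up to sign, the $q_j$ are Taylor coefficients of the minimum mean-square error of a Gaussian channel. Other representations of them are known [11,15], as is their connection with 2-connected graphs [16].

## VI. Inversion of the Legendre Transform

The maps $\delta Q_{ab}=-\partial F/\partial\Lambda_{ab}$ and $\Lambda_{ab}=\partial\mathcal G/\partial\,\delta Q_{ab}$ are mutually inverse series of rooted diagrams. Composing them means replacing each line by a rooted diagram and subtracting the diagonal part of the latter.

The evaluation (16) respects this operation, because a subnetwork inserted between two vertices acts as a single line whose length is the distance across it. The subtracted diagonal parts hang from a single vertex, so they evaluate to zero.

Regard $\mathcal E[\nu]$ as the zero-mass measure whose mass above $t$ is given by Eq. (17), and let $\mathcal F$ be the analogous map built from $F$. Then $\mathcal E[\mathcal F[\nu]]=\nu$.

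Choose $\nu=x\hat\delta_\infty+\epsilon\hat\delta_1$. By Eq. (18) and the previous section,

$$\mathcal F[\nu]=[q(x)-q]\,\hat\delta_\infty+[\chi\epsilon+O(\epsilon^2)]\,\hat\delta_1+\omega\epsilon^2\,\hat\delta_2+O(\epsilon^3).$$

Adding two shifts shows that $\chi=q'(x)$. In the same way, the term of $\mathcal E_g$ linear in $\nu'$ has coefficient $X'(g)$. Apply $\mathcal E$ and evaluate at $1\le t<2$, with $g=q(x)-q$:

$$x=X(g)+\left[X'(g)\,\omega-W(g)\,\chi^2\right]\epsilon^2+O(\epsilon^3).$$

Therefore

$$X(q(x)-q)=x,\qquad W(q(x)-q)=\frac{\omega(x)}{\chi(x)^3}.\tag{34}$$

The change of variable $dg=\chi\,dx$ turns Eq. (7) into Eq. (13).

To obtain Eq. (10), write $X=\sum_jX_jg^j$. Along the path to the singularity, $X_j=O(r)$ for $j<k$ and $X_k\to w_1\mu_k$. Inverting $x/r=g+\sum_{j\ge2}(X_j/r)g^j$ gives $r^kq_k=-X_k/r+O(1)$. Since $w_1=r^3\omega_1$ by Eq. (34),

$$\mu_k=-\lim_{r\to0}\frac{r^{k-2}q_k}{\omega_1},\tag{35}$$

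which is Eq. (10). For $k=3$, the combination $3q_3$ is the quantity $\upsilon_1+\upsilon_2-\upsilon_4$ of Ref. [1]. For $k=4$, only the six cumulants in the last line of Eq. (33) are needed.

## VII. Application to Ising and Potts Glasses

Consider a fully connected model in zero field whose reduced energy has covariance $N\xi(Q)$. Then $\mathcal G=\mathcal G_0-\sum_{a<b}\xi(Q_{ab})$, where $\mathcal G_0$ refers to a free spin. The interaction changes only the couplings of the $\mathsf B_m$. Hence $X=q_0^{-1}(g)-\xi'(g)$ and $W=W_0$, where the subscript denotes the free spin. The statements below hold under the assumptions of Sec. II.

**Ising spins.** Expanding Eq. (A1) of the Appendix gives

$$q_0=x-x^2+\tfrac53x^3-\tfrac{13}3x^4+\tfrac{227}{15}x^5+\dots,\qquad q_0^{-1}=g+g^2+\tfrac13g^3+g^4-\tfrac95g^5+\dots$$

Equations (32) and (34) give $W=1+3g+\dots$.

The $2+3$ model with $\xi'=g+g^2$ is thus at an $A_3$ point, where $C\simeq2\pi^2/\ln^2t$. The $2+3+4$ model with $\xi'=g+g^2+g^3/3$ is at an $A_4$ point, where

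$$C(t)=\frac{\pi}{\sqrt6\,L}\left[1+\left(\frac{12\zeta(3)}{\pi^2}+\frac{12\pi}{5\sqrt6}\right)\frac{\ln L}{L}+\dots\right].\tag{36}$$

The Appendix shows that $X>0$ on $(0,1)$ in both cases, so neither point is hidden by a higher plateau.

Since $\xi$ has non-negative Taylor coefficients, the $g^5$ coefficient of $X$ is always negative. As $\mu_k>0$ is necessary, no singularity beyond $A_4$ can govern the decay to zero in a zero-field Ising mixture.

**Four-state Potts glass.** We take this model at its continuous transition [17], with ferromagnetic order suppressed. Here $\xi'=g$, and $N$ counts spin components. The spin is $(\epsilon_1,\epsilon_2,\epsilon_1\epsilon_2)$ with $\epsilon_i=\pm1$, and its cumulant generating function is

$$\sum_{i=1}^3\ln\cosh h_i+\ln\Big(1+\prod_{i=1}^3\tanh h_i\Big).$$

From it we find

$$K_{\mathsf P_m}=1,\quad K_{\mathsf B_3}=K_{\mathsf T_{211}}=K_{\mathsf S}=K_{\mathsf S'}=2,\quad K_{\mathsf B_4}=K_{\mathsf T_{311}}=4,\quad K_{\mathsf T_{221}}=0,\quad K_{\mathsf B_5}=80.$$

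Thus $q_0=x-\frac73x^3+9x^4+\dots$, whose cubic coefficient is known from the reconstruction problem on trees [18]. It follows that $\mu_3=7/3$, $\mu_4=-9$ and $\varpi=3$. The decay is $C\simeq2\pi^2/(7\ln^2t)$, with the corrections given by Eq. (25).

## VIII. Conclusions

We have shown that the replicated Gibbs free energy fixes the complete logarithmic relaxation at any $A_k$ singularity, up to one time scale. The shortest-path representation evaluates every diagram, and it gives enough control to exclude slow solutions of any other form. Although the number of couplings grows rapidly with the order, two functions suffice to determine $t(C)$ up to a factor $1+O(1/\ln t)$. Both can be measured from equilibrium configurations of a weakly pinned system.

The results are conditional on the correspondence of Ref. [7], in the form of the assumptions of Sec. II. We have not derived these assumptions from a microscopic dynamics, nor tested the predictions numerically. The theory is mean-field and restricted to equilibrium. It does not apply to kinetically constrained models, whose overlap cumulants do not diverge at the transition [19]. The expansion is asymptotic, and we make no claim about its convergence.

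## Appendix: Absence of a higher plateau in the Ising models

We show that $q_0'(x)<(1+3x)^{-2/3}$ for $x>0$. Integration then gives $x>q_0+q_0^2+q_0^3/3$, which is the required positivity of $X$.

For a free Ising spin, $1-q_0=e^{-x/2}\,\mathbb E\,\mathrm{sech}(\sqrt xz)$. Writing $\mathrm{sech}$ as a Fourier integral,

$$1-q_0(x)=\int_0^\infty e^{-xV}\,\mathrm{sech}\frac{\pi Y}2\,dY,\qquad V=\frac{1+Y^2}2.\tag{A1}$$

So $q_0'$ is the Laplace transform of $p_1(V)=(V/Y)\,\mathrm{sech}(\pi Y/2)$, supported on $V>1/2$. The function $(1+3x)^{-2/3}$ is the Laplace transform of $p_2(V)\propto V^{-1/3}e^{-V/3}$ on $V>0$.

Both transforms begin with $1-2x+5x^2$. Hence $p_1-p_2$ has three vanishing moments and changes sign at least three times. On the other hand,

$$\frac{d^2}{dY^2}\ln\frac{p_1}{p_2}=\left[\frac{8(1-Y^2)}{3(1+Y^2)^2}+\frac13\right]+\left[\frac1{Y^2}-\frac{\pi^2}4\,\mathrm{sech}^2\frac{\pi Y}2\right]>0.$$

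The first bracket is non-negative because $(1-Y^2)/(1+Y^2)^2\ge-1/8$, and the second is positive because $\cosh s>s$. There are thus at most two sign changes for $V>1/2$. Since $p_1=0$ for $V<1/2$, the sign pattern of $p_1-p_2$ is $-,+,-,+$.

Following the standard argument [20], subtract from $e^{-xV}$ its quadratic interpolant at the three points of sign change. This does not alter the integral against $p_1-p_2$. The third derivative of $e^{-xV}$ is negative, so the remainder has the pattern $+,-,+,-$. The integral is therefore negative, as claimed.
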